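\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\FI}{\mathit{FI}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Converse of Berman's Theorem]{Sojourn Times of Gaussian Processes and the Converse of Berman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman's theorem gives a limit law for the time that a stationary Gaussian process spends above a high threshold, provided its variogram is regularly varying at the origin. We prove converse results. For a continuous stationary Gaussian process or field, the sojourn time, conditioned to be positive, has a typical order of magnitude if and only if the volume of balls in the canonical metric is doubling. This order is then the fragility index. If the rescaled sojourn time converges in distribution, then the volume is regularly varying and the limit has a Weibull-type tail.

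For variograms that are monotone near the origin it follows that regular variation is necessary and that Berman's laws are the only limits. On the line, monotonicity is not needed if the limit has a lighter than exponential tail, or if the sojourn time converges jointly with the duration of the exceedance.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bm X=(X_t)_{t\in\R^d}$ be a stationary Gaussian process with continuous paths, standard normal margins and correlation function $r$. Put $T:=[0,1]^d$ and $J:=[-1,1]^d$. Our only standing assumption is that the variogram $\gamma:=1-r$ is positive on $J\setminus\{0\}$. This paper is concerned with the sojourn time
\[
S(u):=\int_T1(X_t>u)\,dt,
\]
conditioned on the event $S(u)>0$, as $u\to\infty$.

For smooth processes on the line the rescaled sojourn time is asymptotically Rayleigh distributed, a result that goes back to Kac and Slepian \cite{KS}. Berman \cite{B82,B92} found a limit law $G_\alpha$ whenever $\gamma$ is regularly varying at zero with index $\alpha\in(0,2]$. The same hypothesis underlies the asymptotics of the maximum due to Pickands \cite{P} and Qualls and Watanabe \cite{QW}. For extensions see \cite{Al,DHLM,ISN}. These works give sufficient conditions. If the whole rescaled process converges, then the variogram can be read off from the limit, and regular variation follows, cf.\ \cite{KSH}. The sojourn time is a single number that does not record where the exceedances occur. To our knowledge it was not known which limit laws it can have, or what their existence implies about $\gamma$.

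Falk and Hofmann \cite{FH} identified the mean sojourn time
\[
\FI(u):=E(S(u)\mid S(u)>0)
\]
with the limit of the normalized \textit{fragility index} of the process on a fine grid. They computed its limit, and the sojourn time distribution, for processes attracted to a continuous max-stable process. For the processes considered here $\FI(u)$ tends to zero. One may then ask whether it still describes a typical sojourn, and whether $S(u)/\FI(u)$ has a limit law.

Both questions are governed by the volume function
\[
V(\eps):=|B(\eps)|,\qquad B(\eps):=\{s\in J:\gamma(s)\le\eps\}.
\]
The sojourn time has a typical order of magnitude exactly when $V(2\eps)/V(\eps)$ is bounded, and this order is $\FI(u)$ (Theorem \ref{thm:scale}). A limit law forces $V$ to be regularly varying (Theorem \ref{thm:general}). Neither result needs a further assumption. If $\gamma$ is asymptotically a monotone function of $|t|$, we obtain the complete list of limit laws and their domains of attraction: Berman's condition is necessary, and his laws are the only ones (Theorem \ref{thm:main}). For $d=1$, Theorems \ref{thm:light} and \ref{thm:duration} give converses without monotonicity. The case that we leave open is stated in Remark \ref{rem:open}.

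Section \ref{sec:prelim} collects the tools. Section \ref{sec:FI} treats the order of magnitude. Its main step perturbs the process by a small independent copy, a device used for near-maxima by Chatterjee \cite{Ch} and by Ding, Eldan and Zhai \cite{DEZ}. In Section \ref{sec:dist} we extract regular variation from the upper tail of the limit law. There we use size biasing, as do Berman and Aldous \cite{A}. Section \ref{sec:duration} deals with the duration of an exceedance.

We write $|A|$ for Lebesgue measure, $\Phi$ and $\varphi$ for the standard normal distribution function and density, $\Psi:=1-\Phi$, and $\delta_0$ for the unit mass at zero. Positive constants $c,C$ may change from line to line and do not depend on $u$, which is always large. The relation $\asymp$ means equality up to such constants.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Gaussian Inequalities}
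Let $\norm\cdot$ be the norm of the Cameron--Martin space of $\bm X$. Its elements $e_t:=r(\cdot-t)$ satisfy $h(t)=\langle h,e_t\rangle$, $\norm{e_t}=1$ and $\norm{e_s-e_t}^2=2\gamma(s-t)$. So $\sqrt\gamma$ is subadditive, and $\sqrt{\gamma(s-t)}$ is called the canonical metric. The spectral representation of $r$ gives
\begin{equation}\label{eq:second}
|\gamma(t+s)+\gamma(t-s)-2\gamma(t)|\le2\gamma(s).
\end{equation}

Let $\cA$ be a Borel set of paths with $P(\bm X\in\cA)=\Phi(a)$. We use the following known facts; see \cite{L}, and also \cite{KL} for (G2) and \cite{Bo} for (G3).
\begin{itemize}
\item[(G1)] $P(\bm X\in\cA+\{h:\norm h\le t\})\ge\Phi(a+t)$ for $t\ge0$.
\item[(G2)] $\Phi(a-\norm h)\le P(\bm X+h\in\cA)\le\Phi(a+\norm h)$. If $\cA=-\cA$, this probability is at least $e^{-\norm h^2/2}\Phi(a)$.
\item[(G3)] If $\cA$ is convex, then $y\mapsto P(\bm X\in\cA,\,X_0>y)$ is log-concave.
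\item[(G4)] If the differences of $N$ centered jointly Gaussian variables all have variance at least $v$, then their maximum has mean at least $c\sqrt{v\log N}$. Its variance is at most the largest of their variances.
\end{itemize}
We also use Dudley's entropy bound and the concentration inequality for suprema that follows from (G1).

Put
\[
A(u):=\{t\in T:X_t>u\},\qquad p(u):=P(S(u)>0),\qquad L(x):=\int_Je^{-x\gamma(s)}\,ds.
\]
Then $p(u)=P(\max_TX>u)$ and $\FI(u)=\Psi(u)/p(u)$. Since $\Var(X_0+X_s)=4-2\gamma(s)$ and $\Psi(x)e^{x^2/2}$ decreases,
\begin{equation}\label{eq:twopoint}
P(X_s>u\mid X_0>u)\le e^{-u^2\gamma(s)/4}.
\end{equation}
Integration and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:moment}
E(S(u)^2)\le\Psi(u)L(u^2/4),\qquad p(u)\ge\Psi(u)/L(u^2/4).
\end{equation}

\subsection{Localization}

\begin{lemma}\label{lem:local}
Given $S(u)>0$, the diameter of $A(u)$ tends to zero in probability. If $H$ is a hyperplane parallel to a face of $T$, then
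\[
\lim_{\delta\downarrow0}\limsup_{u\to\infty}P\bigl(\operatorname{dist}(A(u),H)<\delta\mid S(u)>0\bigr)=0.
\]
\end{lemma}

\begin{proof}
For $s,t\in T$ with $|s-t|\ge\delta$ the variance of $X_s+X_t$ is bounded away from $4$. By concentration, the maximum of these sums exceeds $2u$ with probability $o(\Psi(u))=o(p(u))$. This is the first claim. It implies that a closed slab with $n$ disjoint translates in $T$ meets $A(u)$ with probability at most $(1/n+o(1))p(u)$, which gives the second.
\end{proof}

Divide $T$ into $n^d$ congruent cubes. Outside an event of probability $o(p(u))$, the set $A(u)$ meets at most one of them. Replacing $T$ by one of these cubes therefore changes $\FI(u)$ by a factor $1+o(1)$. It changes the conditional law of $(S(u),\diam A(u))$ by $o(1)$ in total variation. After rescaling time we may thus assume in all proofs that
\begin{equation}\label{eq:small}
0<\gamma\le1/4\quad\text{on }5J\setminus\{0\}.
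\end{equation}
Lemma \ref{lem:local}, applied to the cube $T+2J$, then shows that
\begin{equation}\label{eq:outside}
P\bigl(S(u)>0,\ X_t>u\text{ for some }t\in(T+2J)\setminus T\bigr)=o(p(u)).
\end{equation}

\subsection{The Process near the Threshold}
Suppressing $u$ in the notation, set
\[
Y_s:=u(X_s-u),\qquad\Gamma(s):=u^2\gamma(s),\qquad\xi_s:=u(X_s-r(s)X_0).
\]
The process $\bm\xi$ is independent of $Y_0$, it vanishes at $0$, and
\begin{equation}\label{eq:regression}
Y_s=r(s)Y_0-\Gamma(s)+\xi_s.
\end{equation}
We have $\Var(\xi_s-\xi_t)=2\Gamma(s-t)-u^2(\gamma(s)-\gamma(t))^2$. By \eqref{eq:small} and the subadditivity of $\sqrt\gamma$,
\begin{equation}\label{eq:increments}
\Gamma(s-t)\le\Var(\xi_s-\xi_t)\le2\Gamma(s-t),\qquad s,t\in J.
\end{equation}

\begin{lemma}\label{lem:level}
For large $u$ and all $x,y\ge0$,
\begin{gather*}
p(u+y/u)\le e^{-y/2}p(u),\qquad p(u-y/u)\le e^{4y}p(u),\\
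P\bigl(S(u)>x\ge S(u+y/u)\bigr)\le4y\,p(u).
\end{gather*}
In particular, $p$ and $\FI$ are continuous for large $u$.
\end{lemma}

\begin{proof}
Write $p(u)=\Psi(v)$, so that $u-C\le v\le u$, and put $a:=y/u$. By (G1), $p(u+a)\le\Psi(v+a)\le e^{-va}p(u)$. The function $2ar$ has norm $2a$ and is at least $a$ on $T$, and $\varphi/\Psi\le2u$ on $(-\infty,v]$. So (G2) gives $p(u-a)\le\Psi(v-2a)\le e^{4y}p(u)$. Finally, $P(S(u)>x)=\Psi(v')$ with $v'\ge v$, and (G2) gives
\[
P(S(u+a)>x)\ge\Psi(v'+2a)\ge\Psi(v')-2a\varphi(v)\ge\Psi(v')-4y\,p(u).\qedhere
\]
\end{proof}

If $\cA$ is an event defined in terms of $\bm Y$, then $\cA_t$ denotes the same event for the shifted process $Y_{t+\cdot}$.

\begin{lemma}\label{lem:transport}
For a Borel function $f\ge0$, $x>0$ and $y\in\R$,
\[
E\Bigl(f(Y_0);\ \int_Jf(Y_s)\,ds\le x,\ \max_JY>y\Bigr)\le3^dx\,p(u+y/u).
\]
\end{lemma}

\begin{proof}
Call the event $\cA$. By stationarity the left side equals $E\int_Tf(Y_t)1_{\cA_t}\,dt$. If $\cA_t$ occurs for some $t\in T$, then $\int_Tf(Y_s)\,ds\le x$ and $\max_{T+J}Y>y$. The cube $T+J$ consists of $3^d$ translates of $T$.
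\end{proof}

\section{The Fragility Index as a Scale}\label{sec:FI}

We call $V$ \textit{doubling} if $\sup_{\eps>0}V(2\eps)/V(\eps)<\infty$. Two auxiliary results precede the theorem of this section. The first consists of standard consequences of doubling.

\begin{lemma}\label{lem:doubling}
The function $V$ is doubling if and only if $L(x)/L(2x)$ is bounded. In this case $L(x)\asymp V(1/x)$, and the following statements hold uniformly in $u$, both for $\zeta_s=\xi_s$ and for $\zeta_s=u(X_s-X_0)$, $s\in J$.
\begin{itemize}
\item[(i)] For fixed $R$, every exponential moment of $\sup_{\Gamma(s)\le R}|\zeta_s|$ is bounded.
\item[(ii)] For fixed $R$, $\sup\{|\zeta_s-\zeta_t|:\Gamma(s),\Gamma(t)\le R,\ \Gamma(s-t)\le\delta\}$ tends to zero in probability as $\delta\downarrow0$.
\item[(iii)] For fixed $\delta>0$, $\sup_{s\in J}(|\zeta_s|-\delta\Gamma(s))$ is bounded in probability.
\end{itemize}
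\end{lemma}

\begin{proof}
We always have $V(k/x)\le e^kL(x)$. If $V$ is doubling, summation over dyadic shells gives $L(x)\le CV(1/x)$. Conversely, if $L(x/2)\le CL(x)$, then for a large fixed $k$
\[
L(x)\le V(k/x)+e^{-k/2}L(x/2)\le V(k/x)+L(x)/2,
\]
whence $V(2k/x)\le2e^{2k}V(k/x)$.

If $V$ is doubling, a comparison of volumes shows that a canonical ball of radius $a$ is covered by $C(a/a')^\nu$ balls of radius $a'\le a$, for some fixed $\nu$. Dudley's bound gives (ii), as well as $E\sup_{\Gamma(s)\le R}|\zeta_s|\le C\sqrt R$ for all $R$. Concentration then gives (i). Markov's inequality on the shells $2^{k-1}<\Gamma\le2^k$ gives (iii).
\end{proof}

The second result is the main step. It bounds the volume growth at one scale by the square root of the growth at the preceding scales.

\begin{prop}\label{prop:key}
Suppose that $P(q<S(u)\le2q)\ge c_0\,p(u)$ for all large $u$, with $c_0>0$ and some $q=q(u)>0$. Then there are constants $\beta\ge1$ and $C$ such that $D'\le C\sqrt{1+D}$ for all large $u$, where
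\[
D:=\log\frac{L(u^2/32)}{L(\beta u^2)},\qquad D':=\log\frac{L(\beta u^2)}{L(2\beta u^2)}.
\]
\end{prop}

\begin{proof}
Write $p=p(u)$.

\textit{Step 1: the process below the threshold.} By Lemma \ref{lem:level} and \eqref{eq:outside} we can fix $\eta>0$ small and $K$ large such that the event
\[
\Omega_0:=\bigl\{S(u+\eta/u)>q,\ S(u)\le2q,\ \max_TY\le K,\ Y\le0\text{ on }(T+2J)\setminus T\bigr\}
\]
has probability at least $c_0p/2$. Consider the convex event
\[
\cC:=\Bigl\{\max_JY\le K,\ \int_J\max(Y_s,0)\,ds\le2Kq\Bigr\}
\]
and put $g(y):=P(Y_0>y,\cC)$. We have $\Omega_0\subset\cC_t$ for all $t\in T+J$. Hence
\[
g(\eta)=E\int_T1(Y_t>\eta)1_{\cC_t}\,dt\ge cqp.
\]
Lemma \ref{lem:transport} with $f(y)=\max(y,0)$ gives $g(\eta/2)\le Cqp$. Thus $g(\eta/2)/g(\eta)$ is bounded. As $g$ is log-concave by (G3), there is a constant $b\ge1$ with $g(y)\le Cqp\,e^{-(b-1)y}$ for $y\le K$. Also $g(K)=0$. It follows that $E(e^{bY_0};\cC)\le Cqp$, and therefore
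\[
E\Bigl(\int_{T+J}e^{bY_t}\,dt;\ \Omega_0\Bigr)\le Cqp.
\]
For a large constant $K_1$, the part $\Omega_1$ of $\Omega_0$ on which this integral is at most $K_1q$ has probability at least $cp$. Define
\[
\cA:=\Bigl\{Y_0>0,\ \max_JY\le K,\ |\{s\in J:Y_s>0\}|>q,\ \int_Je^{bY_s}\,ds\le K_1q\Bigr\}.
\]
On $\Omega_1$ the event $\cA_t$ occurs for every $t\in A(u)$. Consequently,
\begin{equation}\label{eq:A}
P(\cA)=E\int_T1_{\cA_t}\,dt\ge cqp.
\end{equation}

\textit{Step 2: a lower bound for $q$.} For $s\in J$ put $\zeta_s:=2Y_0-Y_s-Y_{-s}$. By \eqref{eq:second}, $|\Cov(\zeta_s,Y_t)|\le2\Gamma(s)$ for all $t$, and so $\Var\zeta_s\le8\Gamma(s)$. The Cameron--Martin formula gives
\begin{align*}
E(e^{\zeta_s};\cA)&\le e^{4\Gamma(s)}P\Bigl(Y_0>-2\Gamma(s),\ \int_Je^{bY_t}\,dt\le K_1qe^{2b\Gamma(s)}\Bigr)\\
&\le Cqp\,e^{(12+4b)\Gamma(s)}.
\end{align*}
The last step uses Lemma \ref{lem:transport} with $f(y)=e^{by}$, and Lemma \ref{lem:level}. By \eqref{eq:A} and Jensen's inequality, $E(\zeta_s\mid\cA)\le C(1+\Gamma(s))$. On $\cA$ we have, as $J$ is symmetric,
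\[
K_1q\ge\int_Je^{b(Y_s+Y_{-s})/2}\,ds\ge\int_Je^{-b\zeta_s/2}\,ds.
\]
Taking expectations given $\cA$ and using Jensen's inequality again, we find a constant $\beta\ge1$ with
\begin{equation}\label{eq:q}
q\ge cL(\beta u^2).
\end{equation}

\textit{Step 3: distant points.} For $R>0$ let
\[
F:=\{s\in J:\Gamma(s)>R^2,\ Y_s>-\Gamma(s)/2\}.
\]
Chernoff's bound gives $P(\xi_s>\Gamma(s)/2-K)\le Ce^{-\Gamma(s)/16}$. So, by \eqref{eq:regression},
\[
E(|F|;\cA)\le C\Psi(u)e^{-R^2/32}L(u^2/32).
\]
On the other hand, \eqref{eq:A}, \eqref{eq:q} and \eqref{eq:moment} yield $qP(\cA)\ge c\Psi(u)e^{-2D}L(u^2/32)$. Choose $R^2:=C_1(1+D)$ with a sufficiently large constant $C_1\ge32b$. Then $\cA':=\cA\cap\{|F|\le q/2\}$ has probability at least $P(\cA)/2$.

\textit{Step 4: perturbation.} Let $\bm\xi'$ be a copy of $\bm\xi$, independent of $\bm X$, and let $P'$ denote probability with respect to $\bm\xi'$ alone. Put $\theta:=(1-R^{-2})^{1/2}$ and
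\begin{align*}
Y'_s&:=r(s)Y_0-\Gamma(s)+\theta\xi_s+\xi'_s/R\\
&\phantom{:}=\theta Y_s+(1-\theta)\bigl(r(s)Y_0-\Gamma(s)\bigr)+\xi'_s/R.
\end{align*}
Then $\bm Y'$ has the law of $\bm Y$, and $Y'_0=Y_0$. Fix a path $\bm Y$ in $\cA'$. Chernoff's bound with parameter $2b/\theta\le4b$ gives
\[
P'(Y'_s>0)\le C\exp\bigl(2bY_s+16b^2\Gamma(s)/R^2\bigr).
\]
For $s\notin F$ the right side is at most $Ce^{bY_s}$. Indeed, either $\Gamma(s)\le R^2$ and $Y_s\le K$, or else $Y_s\le-\Gamma(s)/2$, in which case we use $R^2\ge32b$. The $P'$-mean of $|\{s\in J:Y'_s>0\}|$ is thus at most $Cq$. Hence, for a constant $K_2$,
\begin{equation}\label{eq:volume}
P'\bigl(|\{s\in J:Y'_s>0\}|\le K_2q\bigr)\ge3/4.
\end{equation}

Next we bound the maximum of $\bm Y'$ from below. We may assume that $D'$ exceeds a large constant. The set $H:=\{s\in J:Y_s>0,\ \Gamma(s)\le R^2\}$ has measure at least $q/2$, and $Y'_s\ge-1+\xi'_s/R$ on $H$. Put $a:=D'/(4\beta)$. For $t\in J$ and large $u$,
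\[
|\{s\in J:\Gamma(s-t)\le a\}|\le e^{2\beta a}\int_{2J}e^{-2\beta\Gamma(s)}\,ds\le2e^{D'/2}L(2\beta u^2).
\]
In view of \eqref{eq:q}, a maximal subset of $H$ with $\Gamma(s-t)>a$ for all distinct members $s,t$ has at least $ce^{D'/2}$ points. By \eqref{eq:increments} and (G4), the maximum of $\bm\xi'/R$ over this subset has mean at least $cD'/R$ and variance at most $2$. Chebyshev's inequality gives
\begin{equation}\label{eq:height}
P'\bigl(\max_JY'>y\bigr)\ge3/4,\qquad y:=cD'/R-4.
\end{equation}

The events in \eqref{eq:volume} and \eqref{eq:height} occur together with $P'$-probability at least $1/2$. We integrate over $\cA'$ and apply Lemma \ref{lem:transport} to $\bm Y'$ with $f=1_{(0,\infty)}$. This yields
\[
cqp\le P(\cA')/2\le3^dK_2q\,p(u+y/u).
\]
By Lemma \ref{lem:level}, $y$ is bounded above. Hence $D'\le CR$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:scale}
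The following statements, as $u\to\infty$, are equivalent.
\begin{itemize}
\item[(a)] $\liminf_{u\to\infty}\sup_{q>0}P(q<S(u)\le2q\mid S(u)>0)>0$.
\item[(b)] $V$ is doubling.
\item[(c)] $E(S(u)^2\mid S(u)>0)=O(\FI(u)^2)$.
\item[(d)] Given $S(u)>0$, the ratio $S(u)/\FI(u)$ is bounded away from $0$ and $\infty$ in probability.
\end{itemize}
If they hold, then $\FI(u)\asymp V(u^{-2})$.
\end{theorem}

\begin{proof}
Clearly (d) implies (a). So does (c), by the Paley--Zygmund and Markov inequalities.

Assume (a) and put $a_n:=\log(L(2^n)/L(2^{n+1}))\ge0$. Fix $k$ with $2^k\ge32\beta$. Proposition \ref{prop:key} with $\beta u^2=2^n$ gives
\[
a_n\le C(1+a_{n-k}+\dots+a_{n-1})^{1/2}
\]
for large $n$. So $(a_n)$ is bounded, and (b) follows from Lemma \ref{lem:doubling}.

Assume (b) and put $w:=V(u^{-2})$. A comparison of volumes shows that $T$ is covered by at most $C/w$ balls $\{s:\Gamma(s-t)\le1\}$ with $t\in T$. Shift one of them to the origin, and let $\xi^*:=\sup\{|\xi_s|:s\in J,\ \Gamma(s)\le4\}$. By \eqref{eq:regression}, an exceedance in this ball requires $Y_0>-2\xi^*$. Moreover,
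\[
P(Y_0>-2\xi^*\mid\bm\xi)\le e^{4\xi^*}\Psi(u).
\]
Lemma \ref{lem:doubling}(i) gives $p(u)\le C\Psi(u)/w$. Together with \eqref{eq:moment} this proves $\FI(u)\asymp w$ and (c).

For (d) it remains to exclude small sojourns. Fix $\eta>0$. By Lemmas \ref{lem:local} and \ref{lem:level} and concentration, we may discard an event of probability $(4\eta+o(1))p(u)$ and assume that
\[
\max_TY>\eta,\qquad\max_T|X|\le2u,\qquad A(u)+B(u^{-2})\subset T.
\]
Suppose that $S(u)<V(\delta u^{-2})$, where $\delta<1$. If $s$ is a point of maximum, there is $s'\in T$ with $\Gamma(s-s')\le\delta$ and $Y_{s'}\le0$. Shift the center of a covering ball that contains $s$ to the origin. Then
\[
\eta<Y_s-Y_{s'}=\xi_s-\xi_{s'}-(\Gamma(s)-\Gamma(s'))X_0/u\le\omega_\delta+8\sqrt\delta,
\]
where $\omega_\delta$ is the supremum in Lemma \ref{lem:doubling}(ii) for $\bm\xi$ and $R=4$. Summed over the balls, the probability of this is at most
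\[
Cp(u)\,E\bigl(e^{4\xi^*};\ \omega_\delta>\eta-8\sqrt\delta\bigr).
\]
The expectation tends to zero with $\delta$, uniformly in $u$. For fixed $\delta$ we have $V(\delta u^{-2})\asymp\FI(u)$, and (d) follows.
\end{proof}

\begin{rem}
If $V$ is not doubling, then the failure of (a) and Markov's inequality show that $S(u)/\FI(u)\to0$ in conditional probability along a sequence of thresholds. Along this sequence the fragility index is determined by atypical exceedances.
\end{rem}

\section{Limit Distributions of the Sojourn Time}\label{sec:dist}

We say that $\bm X$ has the \textit{sojourn limit} $G$ if $G\ne\delta_0$ is a law on $[0,\infty)$ and there is a function $q>0$ such that $S(u)/q(u)$, given $S(u)>0$, converges in distribution to $G$. No regularity of $q$ is assumed.

Let $P^*$ be the size-biased measure, $dP^*:=S(u)\,dP/\Psi(u)$. With a standard exponential variable $Z$ independent of $\bm X$, put
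\[
A_\theta(u):=\{s\in J:Z+u(X_s-X_0)>\theta\,\Gamma(s)\}.
\]

\begin{lemma}\label{lem:palm}
Up to a translation, the set $A(u)$ under $P^*$ can be coupled to equal $A_{\theta_u}(u)$ with probability tending to one, where $\theta_u:=1+Z/u^2-X_0/u$. Moreover, for fixed $R$ and uniformly on $\{s\in J:\Gamma(s)\le R\}$,
\[
P(X_s>u\mid X_0>u)=2\Psi\bigl(\sqrt{\Gamma(s)/2}\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $A(u)$ under $P^*$ is a translate of $\{s\in T-t:Y_s>0\}$, where $t$ is independent and uniform on $T$ and we condition on $Y_0>0$. The conditional law of $Y_0$ tends to that of $Z$ in total variation, and $\bm\xi$ is unaffected. Replacing $Y_0$ by $Z$ in \eqref{eq:regression} gives $Z+u(X_s-X_0)-\theta_u\Gamma(s)$. The set $A_{\theta_u}(u)$ shrinks to $\{0\}$, so it eventually lies in $T-t$. The last claim follows because $Z$ has a bounded density and $P(s\in A_1(u))=2\Psi(\sqrt{\Gamma(s)/2})$.
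\end{proof}

We say that $\gamma$ is \textit{regularly varying with index $\alpha$} if $\gamma(t)\sim g(|t|)$ as $t\to0$, with $g$ regularly varying at zero with index $\alpha$. For $\alpha\in(0,2]$ let $\bm W$ be a continuous centered Gaussian process, independent of $Z$, with $W_0=0$ and $\Var(W_s-W_t)=2|s-t|^\alpha$. Put
\[
\Xi_\alpha:=\{s\in\R^d:Z+W_s>|s|^\alpha\},\qquad
G_\alpha(dx):=\frac{x^{-1}P(|\Xi_\alpha|\in dx)}{E(1/|\Xi_\alpha|)}.
\]
The next result is essentially Berman's theorem \cite{B82,B92}; see also \cite{DHLM}. We include the short proof of the version that we need.

\begin{prop}\label{prop:berman}
Let $\gamma$ be regularly varying with index $\alpha\in(0,2]$, and choose $\ell(u)\to0$ with $u^2g(\ell(u))\to1$. Given $S(u)>0$, the pair $(S(u)/\ell(u)^d,\diam A(u)/\ell(u))$ converges in distribution. The first margin of the limit is $G_\alpha$.
\end{prop}

\begin{proof}
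The function $V$ is doubling. After the substitution $s\mapsto\ell(u)s$, the process $Z+u(X_s-X_0)-\theta_u\Gamma(s)$ converges weakly on compact sets to $Z+W_s-|s|^\alpha$, with tightness from Lemma \ref{lem:doubling}(ii). By Lemma \ref{lem:doubling}(iii), the set where it is positive is bounded in probability. The measure and the diameter of the level sets of $W_s-|s|^\alpha$ are monotone in the level, hence almost surely continuous at the level $-Z$. So under $P^*$ the pair converges to $(|\Xi_\alpha|,\diam\Xi_\alpha)$. By Theorem \ref{thm:scale}(d), no mass is lost at $0$ or $\infty$ when we remove the size bias.
\end{proof}

Toward the converse, let $\Lambda(A)$ denote either the measure or the diameter of a set $A$. Define the nondecreasing function
\[
\rho_\Lambda(x):=\inf\bigl\{a+\tfrac12\norm h^2:\ a\ge0,\ \Lambda(M_{a,h})>x\bigr\},
\]
where $h$ runs over the Cameron--Martin space and
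\begin{equation}\label{eq:ball}
\begin{split}
M_{a,h}&:=\{s\in J:a+h(s)-h(0)>\gamma(s)\}\\
&\phantom{:}=\{s\in J:\norm{e_s-e_0-h}^2<2a+\norm h^2\}.
\end{split}
\end{equation}
The second form shows that $M_{a,h}\subset B(4a+2\norm h^2)$, so $\rho_\Lambda(x)>0$ for $x>0$.

\begin{lemma}\label{lem:ld}
Let $V$ be doubling and $0<\delta<1/4$. There is a constant $C_\delta$ such that, for all large $u$ and all $x>0$,
\begin{align*}
-\log P\bigl(\Lambda(A_{1+\delta}(u))>x\bigr)&\le(1+2\delta)^2u^2\rho_\Lambda(x)+C_\delta,\\
-\log P\bigl(\Lambda(A_{1-\delta}(u))>x\bigr)&\ge(1-2\delta)^3u^2\rho_\Lambda(x)-C_\delta.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:doubling}(iii) there is $K=K(\delta)$ such that $\bm X$ belongs with probability at least $1/2$ to the symmetric set
\[
\mathcal T:=\{f:u|f(s)-f(0)|\le K+\delta\Gamma(s),\ s\in J\}.
\]

Put $\theta:=1+2\delta$. If $\bm X\in\theta uh+\mathcal T$ and $Z>\theta u^2a+K$, then $M_{a,h}\subset A_{1+\delta}(u)$. By (G2) this has probability at least $\frac12\exp(-\theta^2u^2\norm h^2/2-\theta u^2a-K)$. The first bound follows.

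Now put $\theta:=1-2\delta$ and $N:=\inf\{\norm h:\bm X\in h+\mathcal T\}$. By (G1), $P(N>t)\le\Psi(t)$ for $t\ge0$, so $Ee^{\theta(Z+N^2/2)}$ is bounded in terms of $\delta$. If $\bm X\in h+\mathcal T$, then
\[
A_{1-\delta}(u)\subset M_{(Z+K)/(\theta u^2),\,h/(\theta u)}.
\]
Hence $\Lambda(A_{1-\delta}(u))>x$ implies $Z+K+N^2/2\ge\theta^2u^2\rho_\Lambda(x)$. Markov's inequality gives the second bound.
\end{proof}

\begin{lemma}\label{lem:rv}
Let $V$ be doubling. Let $\Lambda$ be Lebesgue measure, or let $d=1$ and $\Lambda=\diam$. Suppose that under $P^*$ the ratio $\Lambda(A(u))/\FI(u)$ converges in distribution to a law $G^*$ on $[0,\infty)$. Then there are $\tau,\kappa\in(0,\infty)$ such that $\rho_\Lambda$ is regularly varying at zero with index $\tau$, and
\[
u^2\rho_\Lambda(\FI(u))\to\kappa,\qquad\psi(y):=-\log G^*((y,\infty))\sim\kappa y^\tau\quad(y\to\infty).
\]
\end{lemma}

\begin{proof}
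Write $\rho=\rho_\Lambda$. For small $\eps$ we have $B(\eps)+B(\eps)\subset B(4\eps)$, and the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:BM}
V(4\eps)\ge2^dV(\eps).
\end{equation}
So for every $y>0$ there is $k$ with $V(ku^{-2})>y\FI(u)$ for large $u$. The choice $a=2ku^{-2}$, $h=0$ shows that $u^2\rho(y\FI(u))$ is bounded in $u$.

By Lemma \ref{lem:palm}, a translate of $A(u)$ lies between $A_{1+\delta}(u)$ and $A_{1-\delta}(u)$ with probability tending to one. At a continuity point $y>0$ of $G^*$, Lemma \ref{lem:ld} therefore gives
\begin{align*}
\psi(y)&\ge(1-2\delta)^3\limsup_{u\to\infty}u^2\rho(y\FI(u))-C_\delta,\\
\psi(y)&\le(1+2\delta)^2\liminf_{u\to\infty}u^2\rho(y\FI(u))+C_\delta.
\end{align*}
Thus $\psi(y)$ is finite. Since $\psi(y)\to\infty$ and $\delta$ is arbitrary,
\begin{equation}\label{eq:eps}
\eps(y):=\limsup_{u\to\infty}\left|\log\frac{u^2\rho(y\FI(u))}{\psi(y)}\right|\longrightarrow0
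\end{equation}
as $y\to\infty$ through continuity points.

Fix $\lambda>0$, and let $y$ and $\lambda y$ be continuity points. As $\FI$ is continuous and tends to zero, $y\FI(u)$ runs through all small positive numbers. By \eqref{eq:eps}, all limit points of $\log(\rho(\lambda x)/\rho(x))$ as $x\downarrow0$ lie within $\eps(y)+\eps(\lambda y)$ of $\log(\psi(\lambda y)/\psi(y))$. Letting $y\to\infty$, we see that there is just one limit point, and it is finite. Hence $\rho$ is regularly varying with some index $\tau\ge0$.

Again by \eqref{eq:eps}, all limit points of $\log(u^2\rho(\FI(u)))$ now lie within $\eps(y)$ of $\log(\psi(y)/y^\tau)$. So both expressions converge to the same finite limit $\log\kappa$. As $\psi$ is monotone, the restriction to continuity points can be dropped. Finally $\tau>0$, because $\psi$ is unbounded.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that $\bm X$ has a sojourn limit $G$, with norming function $q$. Then $G(\{0\})=0$, and there is $\alpha\in(0,2]$ such that $V$ is regularly varying at zero with index $d/\alpha$. Moreover, with positive constants $c_1,c_2,c_3$,
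\[
q(u)\sim c_1\FI(u)\sim c_2V(u^{-2}),\qquad-\log G((x,\infty))\sim c_3x^{\alpha/d}\quad(x\to\infty).
\]
\end{theorem}

\begin{proof}
Since $G\ne\delta_0$, condition (a) of Theorem \ref{thm:scale} holds, and so do (b)--(d). From (d) we obtain $q\asymp\FI$ and $G(\{0\})=0$. By (c) the means converge, so $\FI(u)/q(u)\to\int x\,G(dx)$. After rescaling $G$ we may take $q=\FI$. Under $P^*$ the ratio $S(u)/\FI(u)$ then converges in distribution to $G^*(dx):=x\,G(dx)$.

Apply Lemma \ref{lem:rv} to Lebesgue measure. It shows that $\FI$ is regularly varying at infinity with index $-2/\tau$. It also gives $-\log G((x,\infty))\sim\kappa x^\tau$, because
\[
G^*((x,2x])/(2x)\le G((x,\infty))\le G^*((x,\infty))/x.
\]

By Minkowski's inequality and \eqref{eq:twopoint},
\[
\bigl(E^*S(u)^2\bigr)^{1/2}\le L(u^2/8)\le C\FI(u).
\]
Hence $E^*S(u)/\FI(u)\to\int x\,G^*(dx)\in(0,\infty)$. On the other hand,
\begin{align*}
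E^*S(u)&=\int_J|T\cap(T-s)|\,P(X_s>u\mid X_0>u)\,ds\\
&\sim m(u):=\int_0^\infty2\Psi\bigl(u\sqrt{y/2}\bigr)\,dV(y).
\end{align*}
Here we use Lemma \ref{lem:palm} on $\{\Gamma\le R\}$. The rest of either integral is at most $e^{-R/8}L(u^2/8)\le Ce^{-R/8}m(u)$.

So $m$ is regularly varying with index $-2/\tau$. By the monotone density theorem,
\[
-m'(u)=\pi^{-1/2}\int_0^\infty e^{-u^2y/4}\sqrt y\,dV(y)\sim\frac{2m(u)}{\tau u}.
\]
Karamata's Tauberian theorem shows that $U(\eps):=\int_0^\eps\sqrt y\,dV(y)$ is asymptotic to a positive multiple of $\sqrt\eps\,m(\eps^{-1/2})$. Integration by parts then shows that $V(\eps)=\int_0^\eps y^{-1/2}dU(y)$ is asymptotic to a positive multiple of $m(\eps^{-1/2})$; see \cite[Sections 1.6, 1.7]{BGT}. Thus $V$ is regularly varying with index $1/\tau$. Put $\alpha:=d\tau$. By \eqref{eq:BM}, $\alpha\le2$.
\end{proof}

Call $\gamma$ \textit{asymptotically monotone} if $\gamma(t)\sim g(|t|)$ as $t\to0$ for some nondecreasing function $g$. For $d=1$ this holds whenever $r$ is nonincreasing on some interval $[0,\eps]$. It also holds for every $\gamma$ covered by Proposition \ref{prop:berman}. We can now state the converse of Berman's theorem.

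\begin{theorem}\label{thm:main}
Let $\gamma$ be asymptotically monotone. Then $\bm X$ has a sojourn limit if and only if $\gamma$ is regularly varying with some index $\alpha\in(0,2]$. Up to scale, the limit is $G_\alpha$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:berman} we need only prove necessity. Let $v_d$ be the volume of the unit ball. For $\eta>0$ and small $x$,
\[
V((1-\eta)g(x))\le v_dx^d\le V((1+\eta)g(x)).
\]
By Theorem \ref{thm:general}, $V$ is regularly varying with index $d/\alpha$. Hence $V(g(x))\sim v_dx^d$, and $g$ is regularly varying with index $\alpha$.
\end{proof}

\begin{exam}
Let $d=1$. By P\'olya's criterion, each of the following functions agrees near zero with a variogram, and by Dudley's bound the paths are continuous.

For $\gamma(t)=|t|^{1/2}(1+\eps\sin\log|t|)$ with small $\eps>0$, the sojourn time is of order $u^{-4}$. It has no sojourn limit, whatever the norming function. For $\gamma(t)=(\log|t|)^{-2}$ even condition (a) of Theorem \ref{thm:scale} fails.
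\end{exam}

By Theorem \ref{thm:general}, $G_\alpha$ has the tail exponent $\alpha/d$. On the line, monotonicity can be dispensed with when this exponent exceeds one. We need two facts on sums of nonempty compact sets. Raikov's inequality \cite{Ra} states that $|A+B|\ge\min(l,|A|+|B|)$ on a circle of length $l$. On the line we have the following weak form of a theorem of Ruzsa \cite{Ru}:
\begin{equation}\label{eq:ruzsa}
\Delta:=|A+B|-|A|\ge\min\bigl(\diam B,\sqrt{|A||B|}\bigr).
\end{equation}
For completeness we recall the argument. Assume $|A|,|B|>0$, $\min B=0$ and $\max B=l$. Let $A_k$ and $S_k$ be the sets of residues modulo $l$ with at least $k$ representatives in $A$ and in $A+B$, respectively. From $A_k\subset S_{k+1}$ we get $|A_1|\le|S_1|\le\Delta$, so at least $|A|/\Delta$ of the $A_k$ are nonempty. We also have $A_k+B\subset S_k$. If $\Delta<l$, Raikov's inequality gives $|S_k|\ge|A_k|+|B|$ for each nonempty $A_k$. Summing, we obtain $\Delta\ge|A||B|/\Delta$.

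\begin{theorem}\label{thm:light}
Let $d=1$. Then $\bm X$ has a sojourn limit $G$ with
\[
\lim_{x\to\infty}x^{-1}\log G((x,\infty))=-\infty
\]
if and only if $\gamma$ is regularly varying with some index $\alpha\in(1,2]$. Up to scale, $G=G_\alpha$. In particular, the limit is the Rayleigh law $G_2$ if and only if $\gamma$ is regularly varying with index $2$.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{prop:berman} and Theorem \ref{thm:general}. Conversely, Theorem \ref{thm:general} shows that $V$ is regularly varying with index $1/\alpha<1$. By Theorem \ref{thm:main} it is enough to deduce that $\gamma$ is asymptotically monotone.

Fix $\eta>0$ so small that $(1+\eta)^{2/\alpha}-1<\eta^{1/\alpha}$. For small $\eps$ we have $B(\eps)+B(\eta^2\eps)\subset B((1+\eta)^2\eps)$ and
\[
V((1+\eta)^2\eps)-V(\eps)<\sqrt{V(\eps)V(\eta^2\eps)}.
\]
So \eqref{eq:ruzsa} gives $\diam B(\eta^2\eps)\le V(\eps)$. It follows that $l(\eps):=\max B(\eps)\le nV(\eps)/2$ for a fixed integer $n$ and all small $\eps$.

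The set $B(\eps)\cap[0,l(\eps)]$ has measure $V(\eps)/2$. By Raikov's inequality its $n$-fold sum covers the circle of length $l(\eps)$. As $\pm l(\eps)\in B(\eps)$, every point of $[0,l(\eps)]$ is a sum of at most $2n$ points of $B(\eps)$. Taking $\eps=\gamma(t)$ and using subadditivity, we obtain for small $t$
\begin{equation}\label{eq:almost}
\gamma(s)\le4n^2\gamma(t),\qquad0\le s\le t.
\end{equation}

Suppose that $\gamma$ is not asymptotically monotone. Then there are $\theta>0$ and $0<s_k<t_k\to0$ with
\[
y_k:=\gamma(s_k)=\max_{[0,t_k]}\gamma,\qquad\gamma(t_k)\le(1-\theta)^2y_k.
\]
Subadditivity gives $\gamma(t_k-s_k)\ge\theta^2y_k$. Let $0<\delta<\theta^2/(4n^2)$ and $s\in B(\delta y_k)$. By \eqref{eq:almost}, $|s|<\min(s_k,t_k-s_k)$, and so $\gamma(s_k\pm s)\le y_k$. By \eqref{eq:second} this forces $\gamma(s_k+s)\ge(1-2\delta)y_k$. Consequently,
\[
V(\delta y_k)\le V(y_k)-V((1-3\delta)y_k).
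\]
In the limit, $\delta^{1/\alpha}\le1-(1-3\delta)^{1/\alpha}$. This is false for small $\delta$, because $\alpha>1$.
\end{proof}

\section{Duration of an Exceedance}\label{sec:duration}

Let $d=1$. The \textit{duration} of the exceedance is $\diam A(u)$, the time between the first and the last visit above the threshold. If it is recorded together with the sojourn time, then Berman's condition is necessary without any side condition.

\begin{theorem}\label{thm:duration}
For $d=1$ the following statements are equivalent.
\begin{itemize}
\item[(i)] For some function $q>0$, the pair $(S(u),\diam A(u))/q(u)$, given $S(u)>0$, converges in distribution to a law on $[0,\infty)^2$ whose first margin is not $\delta_0$.
\item[(ii)] $\gamma$ is regularly varying with some index $\alpha\in(0,2]$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop:berman} shows that (ii) implies (i). Assume (i). As in the proof of Theorem \ref{thm:general}, $V$ is doubling, we may take $q=\FI$, and the pair also converges under $P^*$. By Lemma \ref{lem:rv}, $\rho:=\rho_{\diam}$ is regularly varying with some index $\tau>0$.

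We compute $\rho$. If $s,t\in M_{a,h}$, then \eqref{eq:ball} gives $\gamma(s-t)<4(a+\norm h^2/2)$. Conversely, for $t\in J$, $h=(e_t-e_0)/2$ and any $a>0$, the set $M_{a,h}$ contains $0$ and $t$, while $\norm h^2/2=\gamma(t)/4$. Hence, for small $x$,
\[
4\rho(x)=g(x):=\min_{x\le t\le1}\gamma(t).
\]

Fix $\eta\in(0,1)$. For small $x$ we have $g((1+\eta)x)>g(x)$ and $g(\eta x)\le\eta^{\tau/2}g(x)$. The minimum defining $g(x)$ is therefore attained at a point $x+x'$ with $0\le x'\le\eta x$. Subadditivity gives $\sqrt{\gamma(x)}\le\sqrt{g(x)}+\sqrt{\gamma(x')}$. By iteration,
\[
\sqrt{g(x)}\le\sqrt{\gamma(x)}\le\sum_{k\ge0}\sqrt{g(\eta^kx)}\le\frac{\sqrt{g(x)}}{1-\eta^{\tau/4}}.
\]
As $\eta$ is arbitrary, $\gamma(x)\sim g(x)$. So $\gamma$ is asymptotically monotone, and Theorem \ref{thm:main} gives (ii).
\end{proof}

\begin{rem}\label{rem:open}
One case on the line is not settled here. Suppose that only the sojourn time is known to converge, that $\alpha\le1$ in Theorem \ref{thm:general}, and that $\gamma$ is not assumed to be asymptotically monotone. We have shown that the increasing rearrangement of $\gamma$ is regularly varying, but we do not know whether $\gamma$ itself must be. For anisotropic fields, Theorems \ref{thm:scale} and \ref{thm:general} apply, but they do not list the limit laws.
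\end{rem}

\end{document}
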